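# Exact analysis of head-on and overtaking interaction of solitary waves in the RLW medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularized long wave equation has solitary waves of elevation, which move to the right, and of depression, which move to the left. We prove that their head-on collision is never elastic. The amplitudes are arbitrary, and the wave of depression may be stable, critical or unstable. The same conclusion holds for any two waves of elevation, and for two stable waves of depression at least one of which outruns all linear waves. The proof compares the exponential tails of the solution before and after the collision.

---

Two solitary waves that are far apart act on each other only through their exponential tails. If they are to leave a collision unchanged, the tails they produce on approach must be exactly those they need on departure. We show that this balance fails in the medium described by the regularized long wave (RLW, or Benjamin–Bona–Mahony) equation
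$$u_t+u_x-u_{xxt}+2uu_x=0.\tag{1}$$
The form $u_t+\gamma u_x-\alpha u_{xxt}+2\beta uu_x=0$ used in [1] reduces to (1) by scaling when $\alpha,\gamma>0$ and $\beta\neq0$. Solutions in $H^1(\mathbb R)$ are global [2] and conserve $N=\int\mathsf n$ and $E=\int\mathsf e$, where $\mathsf n=\frac12(u^2+u_x^2)$ and $\mathsf e=\frac12u^2+\frac13u^3$. The solitary waves are $\varphi_c(x-ct)$, with
$$\varphi_c(y)=\tfrac32(c-1)\operatorname{sech}^2(k_cy/2),\qquad k_c=\sqrt{1-1/c}.$$
For $c>1$ these are stable waves of elevation, and $k_c<1$. For $c<0$ they are waves of depression, and $k_c>1$. The latter are stable for $c<c_*=\frac16-\frac{\sqrt{10}}{12}\approx-0.097$ and unstable for $c_*<c<0$ [3]. The group velocities of linear waves fill the interval $[-\frac18,1]$.

An *elastic collision* with velocities $a>b$ is a solution $u\in C(\mathbb R;H^1)$ such that, for some constants $x_a^\pm,x_b^\pm$,
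$$\|u(t)-\varphi_a(\cdot-at-x_a^\pm)-\varphi_b(\cdot-bt-x_b^\pm)\|_{H^1}\to0\qquad(t\to\pm\infty).\tag{2}$$

For waves of elevation, the computations in [4] show a small defect. Those in [1] suggest zones of velocity ratios in which the interaction is elastic. Inelasticity was proved when one wave is very small [5] and when the waves are nearly equal [6]. Head-on collisions were studied numerically in [7, 8], and I know of no rigorous result on their inelasticity.

**Theorem.** *Equation (1) has no elastic collision in any of the following cases:*

1. *$a>1$ and $b<0$;*
2. *$b<a<c_*$ and $b<-\frac18$;*
3. *$a>b>1$.*

The idea of comparing incoming and outgoing tails is due to Martel and Merle [9]. Liu and Yang [10] extended it to all pairs of speeds for the quartic KdV equation, by separating the time rates and taking a Laplace transform in space. We use both devices.

Waves of depression bring new obstacles. Their tails decay faster than the kernel of $(1-\partial_x^2)^{-1}$, so the transform must be continued past a pole of the dispersion relation. They may be unstable, or travel inside the radiation cone. A tail emitted by one wave might also be completely converted by the other. These points are treated in Lemmas 5, 3 and 2 respectively.

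We begin with the linear model of one wave. Write $\|\cdot\|$ for the $H^1$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Put $M=1-\partial^2$ and $J=-\partial M^{-1}$, so that (1) reads $u_t=J(u+u^2)$. In the variable $y=x-ct$, the linearized equation is $v_t=\mathcal L_cv$, where
$$\mathcal L_c=c\partial+J(1+2\varphi_c)=c\,\partial M^{-1}L_c,\qquad L_c=-\partial^2+k_c^2-q_c,\qquad q_c=3k_c^2\operatorname{sech}^2(k_cy/2).$$

The Pöschl–Teller operator $-\partial^2-\frac14k^2l(l+1)\operatorname{sech}^2(ky/2)$ has the eigenvalues $-\frac14k^2(l-n)^2$, for integers $0\le n<l$. Thus $Q_c(f)=\langle L_cf,f\rangle$ has one negative direction, and $\ker L_c$ is spanned by $\varphi_c'$. Moreover,
$$L_c\partial_c\varphi_c=-M\varphi_c/c,\qquad N(\varphi_c)=\frac{3k_c^3(5+k_c^2)}{5(1-k_c^2)^2}.$$
Hence $Q_c(\partial_c\varphi_c)=-c^{-1}\frac{d}{dc}N(\varphi_c)$ has the sign of $k_c^4-10k_c^2-15$, which vanishes at $c=c_*$. Taking $Q_c$-orthogonal complements gives the usual alternatives.

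- **Stable wave** ($c>1$ or $c<c_*$). The form $Q_c$ is coercive on $\{M\varphi_c,M\varphi_c'\}^\perp$.
- **Critical wave** ($c=c_*$). Here $\partial_c\varphi_c\perp M\varphi_c$, and $Q_c$ is coercive on $\{M\varphi_c,M\varphi_c',\partial_c\varphi_c\}^\perp$.
- **Unstable wave.** The form takes negative values on $\{M\varphi_c\}^\perp$. By density there is $\zeta\in C_0^\infty$ with $\zeta'\perp M\varphi_c$ and $Q_c(\zeta')<0$. Then $Q_c$ is coercive on $\{L_c\zeta',M\varphi_c'\}^\perp$.

On $H^1$, the operator $\mathcal L_c$ is a compact perturbation of the skew-adjoint operator $c\partial+J$. Its spectrum in $\operatorname{Re}\lambda>0$ therefore consists of eigenvalues. The linear flow conserves $Q_c(v)$ and $\langle v,M\varphi_c\rangle$, so both vanish on the span of the corresponding generalized eigenfunctions. This span does not contain $\varphi_c'$. It is therefore trivial for a stable wave, and at most one-dimensional in general. If the eigenvalue exists, it is real and simple. We call it $\lambda_0$, and its eigenfunction $Z$.

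A mode $e^{\lambda t}f(y)$ satisfies
$$cf'''-\lambda f''+\lambda f+\big((1-c+2\varphi_c)f\big)'=0.\tag{3}$$
Its three characteristic *roots* $\mu$ at infinity solve
$$\ell_c(\mu):=c\mu-\omega(\mu)=\lambda,\qquad \omega(\mu)=\frac{\mu}{1-\mu^2}.$$
The function $\ell_c$ is odd and vanishes at $0$ and $\pm k_c$. Since $\operatorname{Re}\ell_c(\mu)=O(|\operatorname{Re}\mu|)$ for $|\operatorname{Re}\mu|\le\frac12$, the roots stay uniformly away from the imaginary axis when $\operatorname{Re}\lambda$ is bounded below by a positive constant. For $\lambda>0$ they lie as follows.

- If $c>1$, one root is in $(-1,-k_c)$ and the other two have positive real part. By continuity, exactly one root has negative real part whenever $\operatorname{Re}\lambda>0$.
- If $c<0$, there is one root in each of $(-\infty,-k_c)$, $(-1,0)$ and $(1,k_c)$.

Call a smooth function *regular* if, at each end of the line, it has a termwise differentiable asymptotic expansion $\sum p_\mu(y)e^{\mu y}$ to every exponential order, with polynomials $p_\mu$. An exponent $\mu$ *occurs* if $p_\mu\ne0$. It is *leading* if no occurring exponential is larger at that end.

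In the variable $z=e^{k_cy}$, equation (3) is Fuchsian with singular points $0,-1,\infty$. By Frobenius theory, its nonzero solutions are regular, their expansions converge, and their leading exponents are roots. With a regular right-hand side the solutions are still regular. Their exponents are then roots or exponents of the right-hand side, shifted by multiples of $k_c$ in the direction of faster decay.

The first lemma says that a tail cannot cross a wave without producing another one. Its residue computation is in the spirit of the Painlevé test [11].

**Lemma 1.** *Let $\lambda>0$, and let $\mu_-\ge\mu_+$ be real. Suppose a solution of (3) has expansions with constant coefficients*
$$f\sim\sum_{n\ge0}A_ne^{(\mu_-+nk_c)y}\quad(y\to-\infty),\qquad f\sim\sum_{n\ge0}B_ne^{(\mu_+-nk_c)y}\quad(y\to+\infty).$$
*Then $f=0$.*

*Proof.* Put $s=y-i\pi/k_c$ and $\Lambda=\lambda/c$. Since $\varphi_c=-6c/s^2+(c-1)/2+O(s^2)$, equation (3) becomes
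$$f'''-\Lambda f''+\Lambda f+\big((-12s^{-2}+O(s^2))f\big)'=0.\tag{4}$$
The indicial polynomial is $(r+3)(r-2)(r-4)$. So all eigenvalues of the monodromy around $z=-1$ equal $1$.

The function $G(z)=e^{-\mu_-y}f$ is holomorphic for $|z|<1$ and continues to $\mathbb C\setminus(-\infty,-1]$. For $|z|>1$ it equals $z^{(\mu_+-\mu_-)/k_c}$ times a function holomorphic there and at infinity. Its values on the two sides of the cut differ by a constant factor. If $f\neq0$, this factor is an eigenvalue of the monodromy, hence $1$. Thus $G$ is single valued and meromorphic at $z=-1$.

Suppose that $f$ has a pole. Normalize it as $f=s^{-3}+f_1s^{-2}+f_2s^{-1}+\cdots$. The coefficients of $s^{-5}$ and $s^{-4}$ in (4) give $24f_1=12\Lambda$ and $30f_2=6\Lambda f_1$. Hence $f_2=\Lambda^2/10\ne0$. But (4) exhibits $\Lambda f$ as the derivative of a meromorphic function, so its residue is zero.

Consequently $f$ has no pole, and it vanishes at $s=0$. The function $G$ is entire, bounded and zero at $-1$, so $G=0$. ∎

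The second lemma restricts the complete conversion of one tail into another by a wave of elevation.

**Lemma 2.** *Let $c>1$ and $\lambda>0$. Suppose two roots satisfy $1<\mu<\mu'$, and that $d=(\mu'-\mu)/k_c$ equals $2$ or is at least $3$. Then a solution of (3) that is $O(e^{\mu'y})$ at $-\infty$ and $O(e^{\mu y})$ at $+\infty$ is zero.*

*Proof.* Let $-\kappa\in(-1,0)$ be the third root, and put $m=(\mu+\mu')/2>1$. Equation (3) reads
$$(\partial+\kappa)(\partial-\mu)(\partial-\mu')f+(q_cf)'=0.$$
The function $F=e^{-my}f$ decays exponentially, with its derivatives. With $S=\frac14k_c^2d^2-\partial^2$ and $G=S^{1/2}F$, the equation becomes
$$TG=BG,\qquad T=1+\kappa(\partial+m)^{-1},\qquad B=S^{-1/2}q_cS^{-1/2}.$$
The Birman–Schwinger operator $B$ is compact and self-adjoint on $L^2$. By the Pöschl–Teller formula its eigenvalues are
$$\frac{12}{(d+n)(d+n+1)},\qquad n=0,1,\dots$$
For $d=2$ these are $2,1,\frac35,\dots$, and for $d\ge3$ they are at most $1$. In both cases $\|(B-\frac32)G\|_{L^2}\ge\frac12\|G\|_{L^2}$.

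Since $\kappa<m$, the symbol $1+\kappa/(m+i\xi)$ lies in the open disc $|w-\frac32|<\frac12$ for every real $\xi$. Hence $\|(T-\frac32)G\|_{L^2}<\frac12\|G\|_{L^2}$ unless $G=0$. ∎

We now turn to the nonlinear problem. Assume that $u$ satisfies (2) in one of the three cases. In each case the wave $a$ is stable. The reflected solution $\tilde u(t,x)=u(-t,-x)$ is also an elastic collision, so every statement below applies to it as well. Put
$$k=k_a,\qquad K=k_b,\qquad D=a-b.$$

The next lemma uses the monotonicity method of [12]. Its test functions for unstable and critical waves follow ideas of [13] and [14].

**Lemma 3.** *The convergence in (2) is exponentially fast.*

*Proof.* By reflection it suffices to consider $t\to+\infty$. Below, $\delta>0$ is a sufficiently small constant. By the implicit function theorem,
$$u=\varphi_a(\cdot-x_a(t))+\varphi_b(\cdot-x_b(t))+\varepsilon,\qquad\langle\varepsilon,M\varphi_c'\rangle=0\quad(c=a,b),$$
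where functions attached to a wave are centred at $x_c(t)$. Here $\|\varepsilon\|\to0$, the differences $x_c(t)-ct$ converge, and
$$|x_c'-c|+\|\varepsilon_t\|\lesssim\|\varepsilon\|+e^{-\delta t}.$$
It is thus enough to show that $\|\varepsilon\|$ decays exponentially. Expand the conserved quantities $N$ and $E$, using $E'(\varphi_c)=cM\varphi_c$. Since $a\ne b$, the two relations give
$$\langle\varepsilon,M\varphi_c\rangle=O(\|\varepsilon\|^2+e^{-\delta t}),\qquad c=a,b.\tag{5}$$

Choose $c_0\in(b,a)\setminus[-\frac18,1]$. With $\psi=(1+e^{-\eta(x-c_0t)})^{-1}$ and constants $\theta_a,\theta_b>0$, set
$$H=\int\theta_a\psi\,(\mathsf n-\mathsf e/a)+\theta_b(1-\psi)(\mathsf n-\mathsf e/b).$$
With $P=M^{-1}(u+u^2)$, the local conservation laws are
$$\mathsf n_t+\big(uP-\tfrac12u^2-\tfrac13u^3\big)_x=0,\qquad \mathsf e_t+\tfrac12(P^2-P_x^2)_x=0.$$
So $H'$ equals the quadratic form in $\sqrt{\psi_x}\,u$ with symbol
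$$\frac12\Big(\frac{1-\xi^2}{(1+\xi^2)^2}-c_0\Big)\big(\theta_a(k^2+\xi^2)-\theta_b(K^2+\xi^2)\big),$$
up to an error $O\big((\eta+\|\varepsilon\|)\|\sqrt{\psi_x}\,u\|^2\big)+O(e^{-\delta t})$. The factor $\eta$ comes from commuting the weight with $\partial$ and $M^{-1}$. The other errors come from the nonlinear terms, since $\psi_x$ is exponentially small at the waves.

Take $\theta_a\ll\theta_b$ if $c_0>1$, and $\theta_b\ll\theta_a$ if $c_0<-\frac18$. The symbol is then $\gtrsim1+\xi^2$, so $H'\ge-Ce^{-\delta t}$ for small $\eta$. Integrating to $+\infty$ and expanding $H$ gives
$$\theta_aQ_a(\sqrt\psi\,\varepsilon)+\theta_bQ_b(\sqrt{1-\psi}\,\varepsilon)\le C\eta\|\varepsilon\|^2+O(\|\varepsilon\|^3+e^{-\delta t}).\tag{6}$$
If $b$ is stable, then (5), (6) and coercivity finish the proof.

For the other cases we use $F=\langle M\zeta,\varepsilon\rangle$, with $\zeta$ centred at $x_b$. The equation for $\varepsilon$ gives
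$$F'=-b\langle L_b\zeta',\varepsilon\rangle-(x_b'-b)\langle\zeta',M\varphi_b\rangle+O(\|\varepsilon\|^2+e^{-\delta t}).\tag{7}$$
This is uniform over bounded families of $\zeta$ with $\zeta'$ bounded in $H^2$ and with uniform exponential decay at $+\infty$.

*Unstable $b$.* Take the function $\zeta$ from the coercivity statement. Then (6) gives $\|\varepsilon\|\lesssim|\langle L_b\zeta',\varepsilon\rangle|+e^{-\delta t/2}$. Let $T$ be large, and let $(t_1,t_2)\subset(T,\infty)$ be a maximal interval on which $\|\varepsilon\|>e^{-\delta t/4}$. On it $|F|\lesssim\|\varepsilon\|\lesssim|F'|$, so $F$ is monotone. Put
$$I(t)=\|\varepsilon(t_2)\|+\int_t^{t_2}\|\varepsilon\|,$$
with $\varepsilon(\infty)=0$. Then $I\lesssim\|\varepsilon\|=-I'$, and the bound on $\varepsilon_t$ gives $\|\varepsilon\|\lesssim I$. Hence $\|\varepsilon(t)\|\lesssim\|\varepsilon(t_1)\|e^{-(t-t_1)/C}$. Since either $t_1=T$ or $\|\varepsilon(t_1)\|=e^{-\delta t_1/4}$, the decay is exponential.

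*Critical $b$.* Let $Y=\partial_c\varphi_c|_{c=b}$, and write $\varepsilon=A(t)Y+\varepsilon_1$ with $\varepsilon_1\perp Y$. By $L_bY=-M\varphi_b/b$ and (5), the terms containing $Y$ in the quadratic part of $H$ are $O(\|\varepsilon\|^3+e^{-\delta t})$. So (6) holds with $\varepsilon_1$ in its quadratic terms, and
$$\|\varepsilon_1\|^2\lesssim|A|^3+e^{-\delta t}.$$
Formula (7) with $\zeta=\varphi_b'$ and with $\zeta=M^{-1}Y$ now gives
$$|x_b'-b-A|+|A'|\lesssim|A|^{3/2}+e^{-\delta t/2}.$$
Suppose that $|A|>e^{-\delta t/3}$ at some sufficiently late time. This inequality then persists, because $|A'|\ll|A|$ while it holds. Thus $A$ keeps its sign. Since $x_b-bt$ converges, we get $\int^\infty|A|<\infty$.

For small $\nu$, take a time interval on which $|A|$ passes from $2\nu$ to $\nu$ and stays between these values. Let
$$\zeta(y)=-\chi_0(\nu y/r)\int_y^\infty Y,$$
where $\chi_0$ is smooth, equals $0$ on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Then
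$$F=-\tfrac12\Big(\int Y\Big)^2A+O(r^{1/2}\nu)+o(\nu),\qquad \int Y=\frac{3(1+K^2)}{K}\ne0.$$
For fixed small $r$, the change of $F$ over the interval is therefore $\gtrsim\nu$.

The difference $\zeta'-Y$ is $O(\nu^{1/2})$ in $H^2$, and is supported where $Y$ and $\varphi_b$ are exponentially small in $1/\nu$. Hence (5) and (7) give $F'=O(\nu^2)$. The interval has length $\gtrsim1/\nu$ and contributes $\gtrsim1$ to $\int|A|$. Letting $\nu\to0$ contradicts integrability. So $|A|\le e^{-\delta t/3}$ for large $t$. ∎

Next we describe the approach of the waves, $t\to-\infty$, by successive approximation. Put $y_c=x-ct$ and $R_c=\varphi_c(y_c-x_c^-)$. These fixed translations do not affect the linear statements above. We use formal series attached to the two waves,
$$\sum_\rho e^{\rho Dt}f_\rho(t,y_a),\qquad\sum_\sigma e^{\sigma Dt}g_\sigma(t,y_b).\tag{8}$$
The *rates* $\rho,\sigma$ have nonnegative real parts, with finitely many below any bound. The coefficients are polynomial in $t$ and regular in $y$. Each $f_\rho$ decays at $-\infty$, and each $g_\sigma$ decays at $+\infty$.

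Note that $e^{Dt}=e^{y_b-y_a}$. Expanding the $f_\rho$ at $+\infty$, or the $g_\sigma$ at $-\infty$, therefore gives a formal sum of terms
$$p(x,t)\,e^{\rho y_b-\sigma y_a},\qquad p\ \text{a polynomial}.\tag{9}$$
We call (8) a *pair* if these two formal sums coincide. Pairs can be added, multiplied and differentiated. A single term of (8) that decays at both ends, such as $R_a$, defines a pair: its tail expansion supplies the other series.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Keep the rates with real part less than $n$, and glue the two sums with the factors $1-\chi(y_a+y_b)$ and $\chi(y_a+y_b)$. Call the result $U_n$. Between the waves $y_a\ge0\ge y_b$ and $y_a-y_b=D|t|$. Hence (9) shows that gluing respects products and derivatives up to $O(e^{nDt/3})$ in every $H^s$. It also shows that a pair whose rates all have real part greater than $r$ glues to a function of size $O(e^{rDt})$.

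**Lemma 4.** *There is a pair that solves (1) formally and has the following properties. Its coefficients of rate zero are $R_a$ and $R_b$. Its other rates have positive real part, and are real if $b<0$. For every $\Gamma$ and all large $n$, the difference $u-U_n$ and its time derivative are $O(e^{\Gamma t})$ in $H^2$ as $t\to-\infty$.*

*Proof.* Start from $R_a+R_b+\tau e^{\lambda_0t}Z(y_b)$. The last term is present only if $\mathcal L_b$ has an unstable eigenvalue, and $\tau$ is a free parameter, as in [15].

Let $\mathcal R$ be the smallest set that contains $k$, $K$ and, if present, $\lambda_0/D$, and is closed under addition and the two operations
$$r\mapsto r-\mu\quad(\ell_a(\mu)=rD,\ \operatorname{Re}\mu<0),\qquad r\mapsto r+\mu\quad(\ell_b(\mu)=rD,\ \operatorname{Re}\mu>0).$$
Each operation raises the real part by at least a fixed amount. So $\mathcal R$ has finitely many points in each left half-plane. It is real if $b<0$, by the location of the roots.

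The initial residual in (1) is a pair with rates in $\mathcal R$. Consider all its coefficients whose rates have the least real part. By (9) they grow at most polynomially on the side facing the other wave. We cancel them by solving the linearized equation at the corresponding wave, in two steps.

First, each term with imaginary spatial exponent is removed by the unique solution of the constant coefficient equation that is a polynomial times the same exponential. We cut this solution off on the outer side of the wave. Existence and uniqueness hold because no root is imaginary, and uniqueness makes these terms the same in both series.

Second, the remaining right-hand side decays, and we apply the resolvent of $\mathcal L_c$. At an eigenvalue, the degree in $t$ is raised by one.

These corrections, together with their decaying tails, form a pair with rates in $\mathcal R$. Adding it raises the least real part of the rates of the residual. Iteration gives a formal solution. Changing $\tau$ by $\tau'$ changes this solution by $\tau'e^{\lambda_0t}Z$ plus terms of higher order.

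By Lemma 3, both $v=u-U_n$ and $U_n-R_a-R_b$ are $O(e^{\delta t})$ in $H^1$ for some small $\delta>0$. Suppose that $v=O(e^{\Gamma t})$ for all large $n$, where $\Gamma\ge\delta$. Then
$$v_t=Jv+2J\big((R_a+R_b)v\big)+O(e^{(\Gamma+\delta)t}).\tag{10}$$
Let $w=\operatorname{sech}(\eta y_c)$, with $\eta$ small and independent of $\Gamma$. In the frame of the wave $c$,
$$(wv)_t=w\mathcal L_cw^{-1}(wv)+O(e^{(\Gamma+\delta_1)t}),\qquad\delta_1=\min(\delta,\eta D).$$

The generator is a sum of a skew-adjoint operator, an operator of norm $O(\eta)$ and a compact operator. Compact perturbations preserve the essential growth bound of a semigroup, and faster growth comes from finitely many eigenvalues [16, §§IV.2, V.3]. For small $\eta$ and $\operatorname{Re}\lambda\ge\delta/2$, no root has $|\operatorname{Re}\mu|\le\eta$. So the generalized eigenfunctions in this half-plane are $w$ times those of $\mathcal L_c$. The semigroup is therefore $O(e^{\delta t/2})$ for $t\geq0$, apart from the possible mode $wZ$.

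Integration from $-\infty$, together with the scalar equation for that mode, gives $wv=O(e^{(\Gamma+\delta_1)t})$, with one exception. Decrease $\delta_1$ slightly if necessary, so that $\lambda_0\neq\Gamma+\delta_1$. If $c=b$ and $\Gamma\le\lambda_0<\Gamma+\delta_1$, there is an additional term $\tau'e^{\lambda_0t}wZ$. We then replace $\tau$ by $\tau+\tau'$, which gives an exponent greater than $\lambda_0$. This happens at most once.

Since $e^{tJ}$ is unitary on $H^1$, equation (10) transfers the improved bounds from the two weighted functions to $v$. Iteration reaches every $\Gamma$. Finally, $J$ maps $H^1$ to $H^2$. This gives the $H^2$ bound for $v_t$, and then for $v$. ∎

The formal construction does not use (2). For large $n$, a contraction argument for $u-U_n$ near $t=-\infty$ shows that an incoming two-wave solution exists in every case of the theorem.

Now we join the two ends of the time axis. As $t\to+\infty$, the solution to the right of the wave $a$ is described by $\sum e^{-\rho Dt}\tilde f_\rho(-t,-y_a)$, where the $\tilde f_\rho$ belong to $\tilde u$.

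**Lemma 5.** *Expanding $\sum e^{\sigma Dt}g_\sigma(t,y_b)$ and $\sum e^{-\rho Dt}\tilde f_\rho(-t,-y_a)$ as $x\to+\infty$ gives the same formal sum of terms $p(x,t)e^{-\rho y_b-\sigma y_a}$.*

*Proof.* Let $x_*(t)$ be smooth, equal to $bt$ for $t\le-1$ and to $at$ for $t\ge1$. Put $y=x-x_*(t)$ and $X_m=e^{-my}H^1(0,\infty)$. Call a continuous function of $t$ *expandable* if, at both ends, it has an asymptotic expansion to every exponential order in terms $t^je^{-\lambda|t|}h_{\lambda,j}$. Finitely many $\lambda$ may have negative real part. By Lemma 4, $u$ and $u_t$ are expandable in $H^2(y>0)$.

*Step 1: interpolation.* Suppose $h$ is expandable in $X_0$ and $\|h(t)\|_{X_m}\lesssim e^{C|t|}$. We claim that $h$ is expandable in $X_{m'}$ for all $0\le m'<m$.

A partial sum with remainder $O(e^{-\Gamma|t|})$ has norm $O(e^{-\Gamma|t|}+e^{C|t|-mn})$ on $n<y<n+1$. Take $|t|\in[T,T+1]$ with $T=mn/(\Gamma+C)$. The functions $t^je^{-\lambda t}$ are linearly independent on a unit interval. So the norm of $h_{\lambda,j}$ on $(n,n+1)$ is at most a polynomial in $n$ times $e^{-(\Gamma-\operatorname{Re}\lambda)T}$. As $\Gamma$ is arbitrary, $h_{\lambda,j}\in X_{m'}$ for every $m'<m$. Hölder's inequality between the unweighted and weighted bounds on the remainders proves the claim. The same proof works with $L^2$ in place of $H^1$.

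*Step 2: initial decay.* Let $\varepsilon=u-R_a-R_b$, and let $\|\cdot\|_w$ be the $H^1$ norm with weight $e^{4\eta\min(|x|,n)}$. Conjugation by this weight changes $J$ by $O(\eta)$. So, for $t\le0$ and uniformly in $n$,
$$\frac d{dt}\|\varepsilon\|_w\le C(\eta+\|\varepsilon\|)\|\varepsilon\|_w+Ce^{(\delta-C\eta)t}.$$
Fix a small $\eta$, integrate from $-\infty$ and let $n\to\infty$. For later times apply Gronwall's inequality to $u_t=J((1+u)u)$. This gives $\|u(t)\|_{X_{4\eta}}\lesssim e^{C|t|}$.

*Step 3: expansion in space.* We claim that for every $m$ there is a finite sum $W$ of terms $p(x,t)e^{-\kappa x+\nu t}$, with $\operatorname{Re}\kappa\ge4\eta$, such that
$$\|u-W\|_{X_m}\lesssim e^{C|t|}.\tag{11}$$
For $m=4\eta$ take $W=0$. Assume (11) for some $m$. Choose a sum $W_1$ of the same kind with $(M\partial_t+\partial_x)W_1=-(W^2)_x$, and put $v=\chi(y)(u-W_1)$. Then
$$(M\partial_t+\partial_x)v=F:=-\chi\,(u^2-W^2)_x+[M\partial_t+\partial_x,\chi](u-W_1).$$
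The norm of $e^{(m+3\eta)y}F$ in $L^2$ is $O(e^{C|t|})$. By Step 1, $F$ is expandable in $e^{-(m+2\eta)y}L^2$. The transforms $V=\int e^{\kappa x}v\,dx$ and $\hat F=\int e^{\kappa x}F\,dx$ satisfy
$$(1-\kappa^2)V_t-\kappa V=\hat F\tag{12}$$
for $0<\operatorname{Re}\kappa<\eta$. The right side is holomorphic in the strip $\Sigma=\{0<\operatorname{Re}\kappa<m+2\eta\}$.

We define two solutions $V^\pm$ of (12). Split $\hat F$ into a long partial sum of its expansion at $t\to\pm\infty$ and a remainder $r^\pm$. Solve for the partial sum by undetermined coefficients, and add
$$\frac1{1-\kappa^2}\int_{\pm\infty}^te^{\omega(\kappa)(t-s)}r^\pm(\kappa,s)\,ds.$$
The result does not change when the partial sum is lengthened. So $V^\pm$ are meromorphic in $\Sigma\setminus\{1\}$. The poles of $V^-$ satisfy $\omega(\kappa)-b\kappa=\lambda$, and those of $V^+$ satisfy $a\kappa-\omega(\kappa)=\lambda$, where $\lambda$ comes from the respective expansion.

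For small $\operatorname{Re}\kappa$, the difference $V-V^\pm$ is a multiple of $e^{\omega(\kappa)t}$. Outside a countable set of $\kappa$, this exponential is absent from the expansions of both functions, so the multiple is zero. By continuation, $V^+=V^-$ on the connected set $\Sigma\setminus\{1\}$. We denote this function by $V$ again.

Use $V^-$ where $\operatorname{Re}\omega\le0$, and $V^+$ where $\operatorname{Re}\omega\ge0$. On each of these sets one fixed partial sum suffices. Hence $V$ has only finitely many poles. Away from a finite set of points other than $1$,
$$|(1-\kappa^2)V|\lesssim e^{C|t|}\sum|\hat F_{\lambda,j}(\kappa)|+\int_{-\infty}^t|r^-|\,ds+\int_t^{\infty}|r^+|\,ds,\tag{13}$$
where the finite sum runs over the transforms of the retained coefficients. In particular $(1-\kappa^2)V$ is holomorphic at $\kappa=1$. So is its time derivative, and then (12) shows that $V$ is holomorphic there.

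By Plancherel's theorem, the right side of (13) has $L^2$ norm $O(e^{C|t|})$ on vertical lines. We can therefore shift the inversion contour to a line $\operatorname{Re}\kappa=m'\in(m+\eta,m+2\eta)$ that avoids $1$ and the finite exceptional set. By (12), the principal parts of $V$ solve homogeneous linear systems in $t$ with constant coefficients. The residues of $e^{-\kappa x}V$ are thus terms of the required form. This proves (11) with $m'$, and by induction for all $m$.

Finally, apply Step 1 to $u-W$. All coefficients of its expansions, at both ends, lie in $X_{m'}$ for $m'<m$. So the terms with $\operatorname{Re}\kappa<m$ in either formal sum of the lemma are exactly those of $W$. ∎

Let $\mathcal A$ be the set of rates of the nonzero $f_\rho$ and $\tilde f_\rho$. Let $\mathcal B$ be the corresponding set for $g_\sigma$ and $\tilde g_\sigma$. From now on we drop the tildes. The definition of a pair and Lemma 5, applied to $u$ and $\tilde u$, give the rules
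$$\begin{aligned}\mu\text{ occurs in }f_\rho\text{ at }\pm\infty\ &\Longrightarrow\ \pm(\rho-\mu)\in\mathcal B,\\ \mu\text{ occurs in }g_\sigma\text{ at }\mp\infty\ &\Longrightarrow\ \pm(\sigma+\mu)\in\mathcal A.\end{aligned}\tag{14}$$
In each case the term reappears in the other series with the same polynomial $p(x,t)$, up to reflection. If $\mu$ is a root for the coefficient in question, then, respectively,
$$D(\rho-\mu)=\ell_b(\mu),\qquad D(\sigma+\mu)=\ell_a(\mu).$$

The *top part* of a coefficient is the factor of its highest power of $t$. If a nonzero rate is not a sum of two nonzero rates of its series, the quadratic term gives it no source. The top part then solves (3), with $\lambda$ equal to $D$ times the rate.

Call a nonzero $f_\rho$ *anomalous* if it depends on $t$ or if $\rho\notin K\mathbb N_0$. Define anomalous $g_\sigma$ in the same way, with $k\mathbb N_0$. A *first* anomalous coefficient is one whose rate has least real part among those of the same wave.

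The top part of a first anomalous coefficient also solves (3). Indeed, its source vanishes if the rate is off the lattice, and is independent of $t$ otherwise. Moreover, the rates that (14) assigns to the exponents of this top part are nonzero. This is because rate zero belongs to the tails of $R_b$ or $R_a$, whose terms lie on the lattice and have constant polynomials.

**Lemma 6.** *If no $f_\rho$ is anomalous, then $k$ is a sum of two nonzero elements of $\mathcal B$. If no $g_\sigma$ is anomalous, then $K$ is a sum of two nonzero elements of $\mathcal A$.*

*Proof.* The two statements have the same proof, and we give the first. The tail of $R_a$ shows that $g_k\ne0$. If $k$ is not such a sum, the top part $g$ of $g_k$ solves (3) with $c=b$ and $\lambda=kD$. By (14), its exponents lie in $-k+K\mathbb N_0$ at $-\infty$, and in $-k-K\mathbb N_0$ at $+\infty$.

No $f_\rho$ depends on $t$, so each polynomial factor in the expansions of $g_k$ depends only on $y_a=y_b-Dt$. Its degree is at most the degree of $g_k$ in $t$. Its contribution to the top part is therefore a constant. Lemma 1 with $\mu_\pm=-k$ gives $g=0$, a contradiction. ∎

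It remains to contradict Lemma 6 for each type of interaction.

*Proof of the theorem, case 1.* Here $k<1<K$, and all rates are real.

Suppose the top part $f$ of some $f_\rho$, with $\rho>0$, solves (3). It decays at $-\infty$. Since the wave $a$ is stable, it cannot also decay at $+\infty$. Its leading exponents, $\mu$ at $+\infty$ and $\mu'$ at $-\infty$, are thus roots with positive real part. By (14) they are real, and
$$\ell_b(\mu)\ge0\ge\ell_b(\mu').$$
The first inequality gives $1<\mu\le K$. On $(1,\infty)$ the function $\ell_a$ is strictly convex and tends to $+\infty$ at both ends, so both positive roots exceed $1$. The second inequality then gives
$$1<\mu\le K\le\mu'.\tag{15}$$
By convexity, $\rho D\ge\ell_a(K)=KD$. Applying this to the least positive element of $\mathcal A$ yields
$$\mathcal A\cap(0,K)=\varnothing.\tag{16}$$

Next we show that
$$\mathcal B\cap(0,2k)=\{k\}.\tag{17}$$
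Otherwise let $\sigma$ be the least element of this set different from $k$. It is not a sum of two positive rates, so the top part $g$ of $g_\sigma$ solves (3). The roots are $-\kappa_2<-K$, $-\kappa_1\in(-1,0)$ and $\mu_3\in(1,K)$. We have
$$\sigma D=\omega(\kappa_1)-b\kappa_1,\qquad(\sigma-\kappa_1)D=\omega(\kappa_1)-a\kappa_1.$$
The first expression increases with $\kappa_1$ and equals $kD$ at $\kappa_1=k$. The second has the sign of $\kappa_1-k$. So $\kappa_1$ lies strictly between $k$ and $\sigma$, and $0<|\sigma-\kappa_1|<k<K$.

By (14) and (16), the exponent $-\kappa_1$ occurs at neither end. The exponent $-\kappa_2$ does not occur at $-\infty$, because $\ell_a(-\kappa_2)<0$. Since $g$ decays at $+\infty$, its leading exponents are $\mu_3$ at $-\infty$ and $-\kappa_2$ at $+\infty$. At each end, $g$ is thus a multiple of the fastest decaying Frobenius solution, which has constant coefficients. Lemma 1 gives $g=0$, a contradiction. This proves (17).

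Now suppose that there is a first anomalous $f_\rho$. Its top part satisfies (15), and $\rho-\mu$ and $\mu'-\rho$ are positive elements of $\mathcal B$. By (17), each of them equals $k$ or is at least $2k$. Hence $(\mu'-\mu)/k$ equals $2$ or is at least $3$, which contradicts Lemma 2. So no $f_\rho$ is anomalous, and (17) contradicts Lemma 6.

*Case 2.* Here $1<K<k$, and all rates are real. Suppose that there is a first anomalous $f_\rho$. Its equation has only one positive root $\mu$. This root is leading at $-\infty$ and, by stability, also at $+\infty$. Then both $\rho-\mu$ and $\mu-\rho$ are positive, which is impossible. So no $f_\rho$ is anomalous, and $\mathcal A\subset K\mathbb N_0$.

Let $\sigma$ be the least positive element of $\mathcal B$. Let $-\kappa$ be the leading exponent of the top part of $g_\sigma$ at $+\infty$. By (14),
$$\ell_a(\kappa)/D=\kappa-\sigma\in K\mathbb N_0.$$
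Since $\ell_a<0$ on $(0,1)$, the location of the roots forces $\kappa>K$. The function $\ell_a$ decreases on $(1,\infty)$, so $\ell_a(\kappa)<\ell_a(K)=KD$. Hence $\ell_a(\kappa)=0$, and $\sigma=\kappa=k$. This contradicts Lemma 6.

*Case 3.* Here $K<k<1$, and the rates may be complex. Suppose that there is a first anomalous $g_\sigma$. Its equation has only one root $\mu$ with negative real part. This root is leading at $+\infty$ and, by stability, also at $-\infty$. Then $\pm(\sigma+\mu)$ both have positive real part, which is impossible. So no $g_\sigma$ is anomalous, and $\mathcal B\subset k\mathbb N_0$.

Let $\rho$ be a nonzero element of $\mathcal A$ with least real part. Let $\mu$ be a leading exponent of the top part of $f_\rho$ at $-\infty$. Then $\operatorname{Re}\mu>0$, the number $\sigma=\mu-\rho$ lies in $k\mathbb N_0$, and $\ell_b(-\mu)=\sigma D$.

If $\sigma>0$, then $\mu\in(K,1)$ by the location of the roots. The inequality $\ell_a(\mu)=\rho D>0$ then gives $\sigma<\mu<k$, which is impossible. So $\sigma=0$ and $\rho=\mu=K$. This contradicts the second part of Lemma 6. ∎

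The solution formed by an incoming wave of elevation and an incoming wave of depression therefore never restores the same two waves, whatever their amplitudes. For waves of elevation, the zones reported in [1] cannot be zones of exact elasticity. The singular fronts reported there cannot belong to solutions of (1) either, since $\sup_x u^2\le N(u)$ at all times.

The condition $b<-\frac18$ in case 2 is used only in Lemma 3. It can be dropped if the convergence in (2) is assumed to be exponential. The argument does not cover two waves of depression of which one is critical or unstable, nor collisions of three or more waves. It also gives no estimate of the size of the defect.
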